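# A short proof that nested surreal numbers form a surreal substructure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagayoko and van der Hoeven proved that the surreal numbers with a prescribed nested exponential expansion form a copy of $(\mathbf{No},\le,\sqsubseteq)$. We give a short proof directly from the recursive definitions of addition and exponentiation. The main tool is an elementary condition on a convex class $C$ under which $\exp$ sends the simplest element of $C$ to the simplest element of $\exp C$. The proof needs slightly weaker hypotheses than the original and also covers the log-atomic numbers.

## 1. Introduction

Write $x\sqsubseteq y$ if the sign sequence of $x$ is a prefix of that of $y$. A *surreal substructure* is a subclass of $\mathbf{No}$ that is isomorphic to $(\mathbf{No},\le,\sqsubseteq)$ under the induced orders. The paper [BH1] develops the theory of these classes. It culminates in Theorem 8.8, which says that the numbers described by an expression such as
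$$\sqrt\omega+e^{\sqrt{\log\omega}+e^{\sqrt{\log\log\omega}+e^{\cdots}}}$$
form a surreal substructure. We reprove that theorem.

### Statement

Write $x\preceq y$ if $|x|\le n|y|$ for some $n\in\mathbb N$, and $x\prec y$ if $n|x|<|y|$ for all $n\in\mathbb N$. Write $x\asymp y$ if $x\preceq y\preceq x$. Let $\operatorname{supp}\varphi$ be the set of monomials in the Conway normal form of $\varphi$, and put
$$I(\varphi)=\{\delta\in\mathbf{No}:\ \delta\prec\mathfrak m\text{ for all }\mathfrak m\in\operatorname{supp}\varphi\}.$$
This is a convex additive subgroup of $\mathbf{No}$, and $I(0)=\mathbf{No}$.

Fix $\varphi_i\in\mathbf{No}$ and $\epsilon_i\in\{-1,1\}$ for $i\in\mathbb N$. An *expansion from level $k$* is a sequence $(x_i)_{i\ge k}$ of surreal numbers such that
$$x_i=\varphi_i+\epsilon_ie^{x_{i+1}}\quad\text{and}\quad e^{x_{i+1}}\in I(\varphi_i)\qquad(i\ge k).\tag{1}$$
An expansion is determined by its first term. Let $S_k$ be the class of these first terms, and let $S=S_0$. For $x\in S$, we always write $(x_i)_{i\ge0}$ for the expansion with $x_0=x$. The class of *nested numbers* is
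$$\mathbf{Ne}=\{x\in S:\ e^{x_i}\text{ is a monomial for every }i\ge1\}.$$

**Theorem.** *Assume that:*

* **(H1)** *for each $i\ge2$, either $\varphi_i$ is positive infinite or $(\varphi_i,\epsilon_i)=(0,1)$;*
* **(H2)** *$S\ne\emptyset$;*
* **(H3)** *$e^t\in I(\varphi_k)$ for all $k\in\mathbb N$ and $t\in S_{k+1}$.*

*Then $\mathbf{Ne}$ is a surreal substructure.*

Every nested sequence in the sense of [BH1] satisfies (H1)–(H3), as we check in Section 5. So the theorem contains [BH1, Theorem 8.8] in full. We do not require the $\varphi_i$ to be purely infinite, or infinitely many of them to be non-zero.

### Previous work

Conway [C, pp. 34–36] discussed the analogous expressions for the $\omega$-map, and Lemire worked out his ideas (see [BH1, Example 5.17]). Berarducci and Mantova [BM, §5] parametrized the log-atomic numbers, which is the case $\varphi_i=0$, $\epsilon_i=1$. The nested case is due to Bagayoko and van der Hoeven [BH1]. They later extended it to hyperseries by the same method [BH2, §6]; we do not treat that extension. I know of no other proof.

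The proof in [BH1] partitions $S$ into convex classes and shows that the nested numbers are their simplest elements. We keep this plan. There it is carried out in three parts:

1. A reduction to so-called large sequences.
2. A proof that $t\mapsto\varphi_0+\epsilon_0e^t$ is a $\sqsubseteq$-embedding on an auxiliary surreal substructure (Lemma 8.5). This uses the theory of convex substructures and cut equations (Propositions 4.18, 4.28 and 4.36). It also imports a formula for the exponential of a monomial ([BM, Theorem 3.8], [ADH, Lemma 2.4]) and the simplicity result [BM, Proposition 4.23].
3. The construction of a group acting on $S$, an analysis of its orbits by a double induction on words (Lemma 8.7), and the general theory of such actions (§6.3).

### What is new

The new ingredient is Lemma 2, which follows in a few lines from Gonshor's definition of $\exp$. It applies to a whole convex class, with no need to separate a leading part, a sign and a monomial inside the exponential. This removes part 1. Together with the translation rule in Lemma 1, it also replaces part 2 and the results imported there. In place of part 3, we describe the same partition directly: $x$ and $y$ are equivalent when $x_i-y_i$ is eventually infinitesimal.

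No result of [BH1] is assumed. Nor do we use the theorems of [BM] on exponentiation and simplicity, such as the one on nested truncations. The only inputs are the textbook facts in Section 2. The routine steps shared with earlier work are credited and proved in full.

## 2. Background

We work in NBG set theory. The *root* $\operatorname{rt}X$ of a class $X$ is its $\sqsubseteq$-least element, if there is one. A *cut* is a class $(A\mid B)=\{x:A<x<B\}$, where $A$ and $B$ are sets. Let $z_L$ and $z_R$ be the sets of proper prefixes of $z$ that lie below and above $z$, respectively. The following facts are in [G, Chapters 2, 3, 5 and 10].

**(F1)** Every non-empty convex class has a root. If $A<B$ are sets, then $(A\mid B)$ is non-empty. Its root is written $\{A\mid B\}$, and the elements of $A\cup B$ are the *options* of this representation. We have $z\sqsubseteq w$ if and only if $z_L<w<z_R$.

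**(F2)** Negation reverses all signs, so it preserves $\sqsubseteq$. Addition is defined by
$$x+y=\{x_L+y,\ x+y_L\mid x_R+y,\ x+y_R\}.$$

**(F3)** A monomial is, by definition, the root of a class $\{y>0:y\asymp x\}$ with $x\ne0$. A truncation of a normal form is a prefix of it: $\varphi\sqsubseteq\varphi+\delta$ for all $\delta\in I(\varphi)$.

**(F4)** Put $[t]_n=\sum_{j\le n}t^j/j!$. The exponential is defined by
$$e^c=\left\{0,\ e^{c'}[c-c']_n,\ e^{c''}[c-c'']_{2n+1}\ \middle|\ \frac{e^{c''}}{[c''-c]_n},\ \frac{e^{c'}}{[c'-c]_{2n+1}}\right\}.$$
Here $c'\in c_L$, $c''\in c_R$ and $n\in\mathbb N$, and an option containing $[\,\cdot\,]_{2n+1}$ is included only when that factor is positive. The exponential is an isomorphism of ordered groups $(\mathbf{No},+)\to(\mathbf{No}^{>0},\cdot)$ that extends the real exponential.

It follows that $t$ is finite if and only if $e^t\asymp1$, and that $\log(1+t)\prec1$ when $t\prec1$. Taking $c'=0$ gives $e^t>[t]_n$ for $t>0$. In particular, $\log t\prec t\prec e^t$ for positive infinite $t$.

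We will identify roots by the following observation.

**Root test.** *If a convex class $D$ contains $z=\{A\mid B\}$ but none of the options, then $z=\operatorname{rt}D$.* Indeed, convexity gives $D\subseteq(A\mid B)$.

## 3. Roots under translation and exponentiation

The first lemma is well known; compare [BM, Proposition 4.22] and [BH1, Proposition 4.28].

**Lemma 1.** *If $M\subseteq I(\varphi)$ is non-empty and convex and $\epsilon=\pm1$, then $\operatorname{rt}(\varphi+\epsilon M)=\varphi+\epsilon\operatorname{rt}M$.*

*Proof.* Since $\operatorname{rt}(-M)=-\operatorname{rt}M$, we may assume $\epsilon=1$. Let $m=\operatorname{rt}M$. By (F2), the options of $\varphi+m$ are of two kinds.

An option $\varphi+d$ with $d\sqsubset m$ is not in $\varphi+M$, because $d\notin M$. If an option $d+m$ with $d\sqsubset\varphi$ were in $\varphi+M$, then $d\in\varphi+I(\varphi)$. By (F3) this would give $\varphi\sqsubseteq d$, which is absurd. So the root test applies. ∎

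The exponential does not preserve roots in general. For example, it maps the class of positive infinite numbers onto itself but moves its root $\omega$. The following condition excludes this behaviour.

**Definition.** A non-empty convex class $C$ is *log-stable* if
$$x,y\in C\ \text{ and }\ h\preceq\log(2+|x-y|)\quad\Longrightarrow\quad y+h\in C.$$

Taking $x=y$ shows that a log-stable class is closed under adding finite numbers.

**Lemma 2.** *If $C$ is log-stable with root $c$, then $e^c$ is the root of $e^C$ and is a monomial.*

*Proof.* Let $d\sqsubset c$ and $t=|c-d|$. Since $d\notin C$, the number $t$ is infinite, so $[-t]_{2n+1}<0$ for all $n$. Hence every non-zero option of $e^c$ in (F4) has the form $e^d\,[t]_n^{\pm1}$ for such $d$ and $t$.

Suppose that one of these options equals $e^y$ with $y\in C$. Since $1\le[t]_n\le t^{n+1}$, we have
$$|d-y|=\log[t]_n\preceq\log t\prec t.$$
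Thus $|c-y|\ge t/2$, and therefore
$$d-y\preceq\log t\preceq\log(2+|c-y|).$$
Log-stability gives $d\in C$, a contradiction. So no option lies in the convex class $e^C$, and $e^c=\operatorname{rt}(e^C)$ by the root test.

As $C$ is closed under adding finite numbers, $e^C$ contains every positive $u\asymp e^c$. Hence $e^c$ is the simplest such $u$, that is, a monomial. ∎

## 4. Proof of the theorem

Assume (H1)–(H3). Put
$$\Phi_i(t)=\varphi_i+\epsilon_ie^t,\qquad F_i=\Phi_0\circ\dots\circ\Phi_{i-1},\qquad F_0=\mathrm{id}.$$
Each $F_i$ is strictly monotone, and $x=F_i(x_i)$ for $x\in S$. We begin with two observations.

*The class $S$ is a cut.* By (1) and the injectivity of the $F_i$,
$$S=\bigcap_{i\in\mathbb N}F_i(K_i),\quad\text{where}\quad K_i=\varphi_i+I(\varphi_i)=\bigl(\varphi_i-\mathbb R^{>0}\operatorname{supp}\varphi_i\ \big|\ \varphi_i+\mathbb R^{>0}\operatorname{supp}\varphi_i\bigr).\tag{2}$$
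The exponential maps $(A\mid B)$ onto $(\{0\}\cup e^A\mid e^B)$, so each $F_i$ maps cuts onto cuts. A countable intersection of cuts is again a cut.

*For $x\in S$ and $i\ge2$, the number $x_i$ is positive infinite.* If $\varphi_i\ne0$, this follows from (H1) and $x_i-\varphi_i\prec\varphi_i$. Otherwise $x_i=e^{x_{i+1}}$. So all $x_i$ with $i\ge2$ are positive. Since $e^t>1+t$ for $t>0$, induction on $n$ shows that they all exceed every $n\in\mathbb N$.

### Step 1. Blocks

For $x,y\in S$, write $x\approx y$ if $x_i-y_i\prec1$ for all sufficiently large $i$. This is an equivalence relation, and we call its classes *blocks*. Blocks are convex, because $S$ is convex and each map $x\mapsto x_i$ is monotone.

The next lemma is a variant of [BH1, Lemma 8.6]. It is the only place where (H3) is used.

**Lemma 3.** *Let $x\in S$, $k\ge1$ and $h\prec e^{x_{k+1}}$. Then $F_k(x_k+h)$ lies in the block of $x$. In particular, this holds for every finite $h$.*

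*Proof.* Put $h_k=h$ and
$$h_{i+1}=\log\bigl(1+\epsilon_ih_ie^{-x_{i+1}}\bigr)\qquad(i\ge k).$$
Inductively, $h_i\prec e^{x_{i+1}}$ implies that $h_{i+1}$ is defined and that $h_{i+1}\prec1\prec e^{x_{i+2}}$. The numbers $y_i=x_i+h_i$ satisfy
$$y_i=\varphi_i+\epsilon_ie^{y_{i+1}}\quad\text{and}\quad e^{y_{i+1}}\asymp e^{x_{i+1}}\in I(\varphi_i).$$
So they form an expansion from level $k$. Applying (H3) $k$ times extends it to level $0$. Thus $y=F_k(y_k)$ lies in $S$, and $y\approx x$. ∎

### Step 2. The nested numbers are the roots of the blocks

**Proposition 4.** *Each block $C$ contains exactly one nested number, namely its root.*

*Proof.* Let $C_i=\{x_i:x\in C\}=F_i^{-1}(C)$. These classes are convex, and (1) gives
$$C_i=\varphi_i+\epsilon_ie^{C_{i+1}},\qquad e^{C_{i+1}}\subseteq I(\varphi_i).\tag{3}$$

We show that $C_i$ is log-stable for $i\ge1$. Fix $x,y\in C$. We claim that
$$x_i\prec e^{y_i}\qquad(i\ge2).\tag{4}$$
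If $i$ is sufficiently large, or if $\varphi_i\ne0$, then $x_i\asymp y_i\prec e^{y_i}$. If $\varphi_i=0$ and (4) holds for $i+1$, then $x_{i+1}\prec e^{y_{i+1}}=y_i$. In that case $y_i-x_{i+1}$ is positive infinite, so $x_i=e^{x_{i+1}}\prec e^{y_i}$. Thus (4) follows by downward induction.

For $i\ge1$, both $e^{x_{i+1}}$ and $e^{y_{i+1}}$ exceed $2$, so (4) gives
$$\log(2+|x_i-y_i|)=\log\bigl(2+|e^{x_{i+1}}-e^{y_{i+1}}|\bigr)\le\max(x_{i+1},y_{i+1})\prec e^{y_{i+1}}.$$
By Lemma 3, $y_i+h\in C_i$ whenever $h\preceq\log(2+|x_i-y_i|)$. Hence $C_i$ is log-stable.

Now let $c_i=\operatorname{rt}C_i$. By Lemma 2, for every $i\ge0$ the number $e^{c_{i+1}}$ is a monomial and is the root of $e^{C_{i+1}}$. By Lemma 1 and (3),
$$c_i=\varphi_i+\epsilon_ie^{c_{i+1}}.$$
So $(c_i)_{i\ge0}$ is the expansion of $c_0=\operatorname{rt}C$, and $c_0$ is nested.

Finally, suppose that $x,y\in C$ are both nested. For large $i$, the monomials $e^{x_i}$ and $e^{y_i}$ satisfy $e^{x_i}\asymp e^{y_i}$, so they are equal. Hence $x=F_i(x_i)=F_i(y_i)=y$. ∎

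### Step 3. Filling cuts

The remaining two steps are formal. This one is the argument of [BH1, Theorem 6.7], which extends a result of Lurie [L].

**Proposition 5.** *For all subsets $A<B$ of $\mathbf{Ne}$, the class $\mathbf{Ne}\cap(A\mid B)$ has a root.*

*Proof.* For $a\in S$, let $H(a)=\{F_i(a_i\pm1):i\ge1\}$. By Lemma 3, this is a subset of the block of $a$. Every $x\approx a$ lies between two elements of $H(a)$, since $|x_i-a_i|<1$ for large $i$.

Write $S=(P\mid Q)$, where $P<Q$ by (H2), and consider the cut
$$D=\Bigl(P\cup\bigcup_{a\in A}H(a)\ \Big|\ Q\cup\bigcup_{b\in B}H(b)\Bigr).$$
Distinct nested numbers lie in distinct blocks, and blocks are convex subclasses of $S$. So the left set lies below the right set, and $D\ne\emptyset$.

The class $D$ is the union of the blocks that lie strictly above the block of every $a\in A$ and strictly below the block of every $b\in B$. By Proposition 4, it follows that $\mathbf{Ne}\cap D=\mathbf{Ne}\cap(A\mid B)$. The root of $D$ is also the root of its own block, so it is nested. It is therefore the root of $\mathbf{Ne}\cap(A\mid B)$. ∎

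### Step 4. The isomorphism

The property in Proposition 5 is a known characterization of surreal substructures, due to Ehrlich [E] (see [BH1, Proposition 4.7 and Remark 4.8]). We include the proof of the implication we need.

Define $\Xi:\mathbf{No}\to\mathbf{Ne}$ by recursion on $\sqsubseteq$:
$$\Xi z=\operatorname{rt}N_z,\qquad N_z=\mathbf{Ne}\cap\bigl(\Xi(z_L)\mid\Xi(z_R)\bigr).$$
Proposition 5 applies at each stage. Indeed, if $a\in z_L$ and $b\in z_R$, then $a\in b_L$ or $b\in a_R$, and so $\Xi a<\Xi b$.

*Order.* By construction, $\Xi$ preserves strict inequalities between $\sqsubseteq$-comparable numbers. The longest common prefix of any $z<w$ lies in $[z,w]$, so $\Xi$ is strictly increasing.

*Simplicity.* By (F1), we now have $z\sqsubseteq w$ if and only if $\Xi w\in N_z$. So $z\sqsubseteq w$ implies $\Xi z\sqsubseteq\Xi w$. In particular, $\Xi(z_L)\subseteq(\Xi z)_L$ and $\Xi(z_R)\subseteq(\Xi z)_R$. Conversely, if $\Xi z\sqsubseteq\Xi w$, then these inclusions and (F1) give $\Xi w\in N_z$, so $z\sqsubseteq w$.

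*Surjectivity.* Given $x\in\mathbf{Ne}$, consider the sets $A=\Xi^{-1}(x_L)$ and $B=\Xi^{-1}(x_R)$. They satisfy $A<B$; let $z=\{A\mid B\}$. Any $d\in z_L$ lies below $B$ but outside $(A\mid B)$. Hence $d\le a$ for some $a\in A$, and so $\Xi d<x$. Symmetrically, $x<\Xi(z_R)$. Thus $x\in N_z$, which gives $\Xi z\sqsubseteq x$. Since $z\notin A\cup B$, we conclude that $\Xi z=x$.

So $\Xi$ is an isomorphism $(\mathbf{No},\le,\sqsubseteq)\to(\mathbf{Ne},\le,\sqsubseteq)$. This proves the theorem. ∎

## 5. The original formulation

In [BH1], our $x_i$ and $S_k$ are written $x_{;i}$ and $\mathbf S_{\nearrow k}$, and $\mathbf{Ne}$ is the same class as ours. With $\sigma_i=\epsilon_0\cdots\epsilon_{i-1}$, put
$$L_i=F_i\bigl(\varphi_i-\sigma_i\mathbb R^{>0}\operatorname{supp}\varphi_i\bigr),\qquad R_i=F_i\bigl(\varphi_i+\sigma_i\mathbb R^{>0}\operatorname{supp}\varphi_i\bigr).$$
The sequence $(\varphi,\epsilon)$ is called *nested* there if it satisfies the following conditions.

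* **SS1, SS2.** For $i\ge2$, we have $\varphi_i\ge0$, and $\varphi_i=0$ implies $\epsilon_i=1$.
* **SS3.** We have $\varphi_i>0$ for infinitely many $i$.
* **SS4.** For $i\ge1$, every monomial in $\operatorname{supp}\varphi_i$ is infinite.
* **AS.** $\bigcup_iL_i<\bigcup_iR_i$.
* **NS.** Condition (H3) holds.

**Corollary 6** ([BH1, Theorem 8.8]). *For every nested sequence, $\mathbf{Ne}$ is a surreal substructure.*

*Proof.* Conditions SS1, SS2 and SS4 give (H1), so only (H2) needs checking. By AS, there is an $x$ with $L_i<x<R_i$ for all $i$. We show that $x\in S$ using (2), which does not depend on (H1)–(H3).

If $\varphi_i\ne0$, then $L_i$ and $R_i$ are non-empty subsets of the convex class $F_i(\mathbf{No})$. So $x\in F_i(\mathbf{No})$. As $\sigma_iF_i$ is strictly increasing, it follows that $x\in F_i(K_i)$.

If $\varphi_i=0$, use SS3 to choose $j>i$ with $\varphi_j\ne0$. Then $x\in F_j(\mathbf{No})\subseteq F_i(\mathbf{No})=F_i(K_i)$. ∎

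The theorem also covers a case that SS3 excludes. A positive infinite number is *log-atomic* if it and all its iterated logarithms are monomials.

**Corollary 7** ([BM, §5]; see also [BH1, §7.4]). *The log-atomic numbers form a surreal substructure.*

*Proof.* Take $\varphi_i=0$ and $\epsilon_i=1$ for all $i$. Then $S$ is the class of positive infinite numbers, (H1)–(H3) hold trivially, and $\mathbf{Ne}$ is the class of log-atomic numbers. ∎
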